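\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\diag}{diag}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title[Large powers of Salem numbers]{All large powers of a Salem number are dynamical degrees}
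\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that all but finitely many powers of any Salem number are dynamical degrees of automorphisms of complex rational surfaces. In degrees divisible by four, the exceptional exponents are bounded in terms of the degree.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{dynamical degree} $\lambda(F)$ of an automorphism $F$ of a compact Kähler surface $X$ is the spectral radius of $F^*$ on $H^2(X,\ZZ)$. The topological entropy of $F$ is $\log\lambda(F)$. If $\lambda=\lambda(F)>1$, then $\lambda$ is a \emph{Salem number}: an algebraic integer whose conjugates are $\lambda$, $1/\lambda$ and possibly some numbers of modulus one. In this case $X$ is rational, or bimeromorphic to a torus, a K3 or an Enriques surface \cite{Ca}.

In the last three classes $\lambda$ has degree at most $22$, and Torelli theorems turn the question of which $\lambda$ occur into one about lattices. See \cite{GM,BT,BF}, and \cite{BMS} for hyperkähler manifolds. Brandhorst \cite{Br} introduced the stable version of the question. For each of these classes he determined the Salem numbers of which some power occurs.

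Higher degrees can only appear in the spectrum
\[\Lambda=\{\lambda(F)\mid F \text{ an automorphism of a complex projective rational surface}\}.\]
Uehara \cite{Ue}, building on McMullen \cite{Mc}, identified $\Lambda$ with the set of spectral radii in the Weyl groups $W_n$. For $n\geq 11$ these groups have infinite index in the orthogonal groups of their root lattices, so an isometry with a given spectral radius is of no immediate use. Moreover $\Lambda$ is well ordered \cite{BC}, whereas there are strictly decreasing sequences of Salem numbers \cite{Sm}. Hence for every fixed $n$ some Salem number has $\lambda^n\notin\Lambda$. Our main result is that for fixed $\lambda$ this happens only finitely often.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a Salem number of any degree. For every sufficiently large integer $n$ there is an automorphism $F$ of a complex projective rational surface with $\lambda(F)=\lambda^n$.
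\end{theorem}

The Salem numbers generating a given field are the powers of one of them \cite{Sm}. Thus \emph{every number field contains only finitely many Salem numbers outside $\Lambda$}.

Call $\lambda$ \emph{ramified} if some finite prime ramifies in $\QQ(\lambda)/\QQ(\lambda+\lambda^{-1})$. This holds whenever $4$ divides the degree, since then an odd number of real places ramify. It also holds unless both norms $|\Nm(\lambda\pm1)|$ are squares. For these numbers the result is uniform.

\begin{theorem}\label{thm:uniform}
For every $d$ there is an $n(d)$ such that $\lambda^n\in\Lambda$ for all ramified Salem numbers $\lambda$ of degree $d$ and all $n\geq n(d)$.
\end{theorem}

We do not know whether the word ``ramified'' can be dropped here.

The proof in \cite{Br} passes to a highly divisible power in order to act trivially on a discriminant group. This is not available when, say, $n$ is prime. We start instead from a definite lattice with a self-adjoint operator having the eigenvalue $\lambda^n+2+\lambda^{-n}$. As in the work of Estes and Guralnick \cite{EG} on symmetric matrices, a narrow class group forces an unwanted prime into the determinant. Two constructions turn these data into an element of a Weyl group. The first is a word, read off from a continued fraction, which absorbs such a prime whatever the order of $\lambda^n$ modulo it (Lemma \ref{lem:run}). The second steers a sequence of de Jonquières transformations through prescribed lattice vectors (Lemma \ref{lem:steer}). They lead to a criterion for membership in $\Lambda$, Proposition \ref{prop:criterion}.

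Passing from symmetric matrices to products of two involutions is classical in Coxeter theory; see \cite{Pa} for a related realization of powers of Salem numbers by mapping classes. Our use of ideal lattices and of gluing with cyclotomic lattices follows \cite{GM,BF}.

\section{Preliminaries}
\subsection{Lattices}
Unless stated otherwise, lattices are integral and positive definite. We write $A^\vee$ for the dual of $A$ and $D_A=A^\vee/A$ for the discriminant group, with its $\QQ/\ZZ$-valued bilinear form. The least value of $\langle x,x\rangle$ on $A\setminus\{0\}$ is $\min A$. We use two facts about lattices of rank $r$.
\begin{enumerate}
\item[(L1)] The dual basis of a Minkowski reduced basis has length $O_r((\min A)^{-1/2})$. So every real linear form is within $O_r((\min A)^{-1/2})$ of an integral one. Likewise every real symmetric bilinear form is within $O_r(1/\min A)$ of an integral one.
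\item[(L2)] If $\min A$ exceeds a constant depending on $r$, then $A$ embeds isometrically in $\ZZ^{2r+3}$. This is the theorem of Hsia, Kitaoka and Kneser \cite{HKK}; in this rank there is no local obstruction.
\end{enumerate}
For a vector $v$ in a Euclidean space, $v^2$ denotes the tensor $v\otimes v$, that is, the operator $Y\mapsto\langle Y,v\rangle v$. For a lattice $B$ let $S^2B$ be the group generated by the $v^2$ with $v\in B$. It consists of the integral symmetric bilinear forms on $B^\vee$.

\subsection{Sums of squares}
We need (L2) with prescribed approximate coordinates.

\begin{lemma}\label{lem:squares}
Given $r,\beta\geq1$ there is $\beta'$ such that the following holds for large $H$. Let $A$ be a lattice of rank $r$ with quadratic form $G$ and $\min A\geq H^{\beta'}$. Let $1\leq W\leq H^\beta$ be an integer, and let half of $W_1,\dots,W_{6r+6}$ equal $W$ and half equal $W+1$. Suppose that real linear forms $\phi_i$ satisfy $|G-\sum W_i\phi_i^2|\leq H^{-\beta'}G$. Then there are integral linear forms $f_i$ on $A$ with
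\[G=\sum W_if_i^2,\qquad |f_i-\phi_i|\leq H^{-\beta}G^{1/2}.\]
\end{lemma}
\begin{proof}
Put $\sigma=H^{-2\beta-2}$ and measure all forms against $G$. Each half of the $\phi_i$ is a map to $\RR^{3r+3}$ of the shape $U_j\circ(\psi_j,0)$, $j=1,2$, where $U_j$ is orthogonal and $\psi_j$ takes values in $\RR^r$.

For any $n\geq1$, every direction is within $O(\sigma)$ of that of an integer vector of length $O(n/\sigma)$ congruent to $(1,0,\dots,0)$ modulo $n$. The reflection in this vector has denominator prime to $n$. Write $U_j$ as a product of at most $3r+3$ reflections. We get orthogonal matrices $U_j'=U_j+O(\sigma)$ and integers $q_j=H^{O(1)}$ such that $q_jU'_j$ is integral and
\[w_1=Wq_1^2,\qquad w_2=(W+1)q_2^2\]
are coprime: take $n=W+1$ for $j=1$ and then $n=Wq_1$ for $j=2$.

If $\beta'$ is large, (L1) gives $g_j\colon A\to\ZZ^r$ with $q_jg_j=\sqrt{1-\sigma}\,\psi_j+O(\sigma^2/W)$. Then
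\[R=G-w_1|g_1|^2-w_2|g_2|^2=\sigma G+O(\sigma^2).\]
By (L1) and coprimality, $R=w_1R_1+w_2R_2$ with integral forms $R_j$ satisfying $w_jR_j=R/2+O(\sigma^2)$. By (L2), $R_j=|g'_j|^2$ with $g_j'\colon A\to\ZZ^{2r+3}$. The coordinates of the maps $q_jU_j'\circ(g_j,g_j')$ are the required forms. They differ from the $\phi_i$ by $O(\sqrt\sigma)$.
\end{proof}

\subsection{The Weyl group}
Consider the Picard lattice of a blow up of $\PP^1\times\PP^1$, with fibre classes $f,f'$ and exceptional classes $E_i$. We call the indices $i$ \emph{points}, and take as many of them as we need. Write $(a,b,(m_i))$ for the real class $bf+af'-\sum m_iE_i$. The intersection form is $ab'+a'b-\sum m_im_i'$. The Weyl group is generated by the reflections in $f-f'$, $E_i-E_j$ and $f-E_i-E_j$. It contains the permutations of the points and the \emph{swap} $a\leftrightarrow b$. For each set $J$ of even cardinality it contains the \emph{flip of $J$}:
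\[b\mapsto b+\sum_{i\in J}\Big(\frac a2-m_i\Big),\qquad m_i\mapsto a-m_i\quad(i\in J).\]
All these maps preserve $a+b-\frac12\sum m_i$.

\begin{theorem}[Uehara \cite{Ue}]\label{thm:uehara}
The spectral radius of every element of the Weyl group lies in $\Lambda$.
\end{theorem}
Since the form is hyperbolic, a real eigenvalue $\lambda>1$ is automatically the spectral radius.

\section{Rational surfaces and their automorphisms}\label{sec:runs}
Fix coprime integers $0<q<p$. Expand $p/q=g_1-1/(g_2-\dots-1/g_s)$ with all $g_j\geq2$, so that $s<p$. Replacing the last entry $g_s$ by the two entries $g_s+1,1$ at most twice, we arrange that $s$ is odd and $3\leq s\leq p+1$. The tridiagonal matrix $\Gamma$ with diagonal $(g_j)$ and adjacent entries $-1$ has determinant $p$, and
\[(\Gamma^{-1})_{11}=q/p,\qquad(\Gamma^{-1})_{1s}=1/p,\qquad(\Gamma^{-1})_{ss}=q'/p,\]
where $qq'\equiv1\bmod p$ and $0<q'<3p$. Set
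\[\kappa=\frac{s-1}2,\qquad \nu=2\kappa+\frac{2-q-q'}p.\]

Let $B$ be a lattice with an orthogonal basis $b_0,\dots,b_k$, where $\langle b_0,b_0\rangle=p$ and $\langle b_j,b_j\rangle=Q_j$ for $j\geq1$. For $j\geq1$ take disjoint \emph{blocks} $J_j^+$, $J_j^-$ of $Q_j$ points each. The other points are \emph{blank}. We let the Weyl group act on tuples $(a,b,(m_i))$ with entries in $B_\RR$, starting from
\begin{equation}\label{eq:start}
a=b_0,\qquad b=\kappa b_0,\qquad m_i=\pm b_j/Q_j\ \ (i\in J_j^\pm),\qquad m_i=0\ \ (i\text{ blank}).
\end{equation}

A \emph{run} consists of even sets $J_1,\dots,J_\ell$ of points and a set of disjoint pairs of points. Its $t$-th step is the flip of $J_t$ followed by the swap. Before this step we write $(a,b)=(a_t,a_{t-1})$. The \emph{tensor} of the run is
\[N=\sum_{\text{pairs }\{i,i'\}}(m_i-m_{i'})^2,\]
with the values $m_i$ taken after the last step. The run is \emph{symmetric} if the permutations which preserve each block, each $J_t$ and the set of pairs act transitively on each block.

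\begin{lemma}\label{lem:run}
Let $N$ be the tensor of a symmetric run and $\lambda>1$. If $\lambda+2+\lambda^{-1}$ is an eigenvalue of $N+\nu b_0^2$, then $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
Put $y=\lambda+\lambda^{-1}$. Let $h$ be the composite of the steps and $\pi$ the permutation exchanging the members of each pair. Then $\iota=h^{-1}\pi h=1+\Pi$, where $\Pi X=\sum(X\cdot\alpha)\alpha$ is summed over the orthogonal roots $\alpha=h^{-1}(E_i-E_{i'})$. Note that $\Pi^2=-2\Pi$. For $Y\in B_\RR$ let $\hat Y$ be the real class obtained by pairing \eqref{eq:start} with $Y$. Then $\Pi\hat Y\cdot\hat Y'=\langle NY,Y'\rangle$.

Now let $Y$ be an eigenvector for $y+2$. Put
\[\theta=\langle Y,b_0\rangle,\quad \zeta=\frac{\theta}{\lambda-1},\quad \eta_j=\frac{\langle Y,b_j\rangle}{Q_j},\quad X=\frac{\hat Y}{\lambda-1}+\frac{\lambda\,\Pi\hat Y}{\lambda^2-1}.\]
Then $\iota(X+\hat Y)=\lambda X$, and so $X\neq0$. Write $X=(a,b,(m_i))$. By symmetry of the run, $m_i$ has a constant value $m_j^\pm$ on $J_j^\pm$. Computing $X\cdot\hat Y'$ for $Y'=b_j$ and for $Y'=b_0/p$ gives
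\begin{equation}\label{eq:X}
m_j^--m_j^+=\eta_j,\qquad b+\kappa a=\frac{\zeta}{\lambda+1}\Big(\frac{\lambda(y+q+q')}p+2\kappa\Big).
\end{equation}

We add new points, on which $\iota$ acts trivially. For $1\leq j<s$ add two points $i_j,i_j'$. For $1\leq j\leq s$ add \emph{private} points: $2g_j-2$ of them if $j\in\{1,s\}$, and $2g_j-4$ otherwise. Let $I_j$ consist of the $j$-th private points and of those among $i_{j-1},i'_{j-1},i_j,i'_j$ that exist. Let $I_0=I_{s+1}=\{i_1,\dots,i_{s-1}\}$. Define an element $g$ of the Weyl group as follows. Flip $I_0,\dots,I_{s+1}$ in this order, with a swap between consecutive flips. Then exchange each $i_j$ with $i_j'$, and each $J_j^+$ with $J_j^-$.

We extend $X$ to the new points so that $g$ multiplies the new coordinates by $\lambda$ and adds $\hat Y$ to the old ones. Then $\iota gX=\lambda X$, and Theorem \ref{thm:uehara} finishes the proof.

Set $\alpha_0=a$ and $\alpha_{s+1}=a+\theta$. Define $\alpha_1,\dots,\alpha_s$ by
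\begin{equation}\label{eq:chain}
\Gamma\,(\alpha_1,\dots,\alpha_s)^t=(\zeta,0,\dots,0,\lambda\zeta)^t,
\end{equation}
and put $\Delta_j=\alpha_{j+1}-\alpha_j$. Give the $j$-th private points, $i_j$ and $i_j'$ the respective values
\[\frac{\alpha_j}{\lambda+1},\qquad \frac{\zeta+\Delta_j}{\lambda+1},\qquad\frac{\lambda\zeta-\Delta_j}{\lambda+1}.\]
We claim that the first coordinate is $\alpha_j$ when $I_j$ is flipped.

By \eqref{eq:chain}, $\lambda\alpha_1+\alpha_s=\lambda\zeta(y+q+q')/p$. So \eqref{eq:X} shows that the flip of $I_0$ turns $b$ into
\[b+\kappa a-\frac{2\kappa\zeta+\alpha_s-\alpha_1}{\lambda+1}=\alpha_1.\]
For $1\leq j\leq s$ we must check that the flip of $I_j$ increases the second coordinate by $\alpha_{j+1}-\alpha_{j-1}$. Put $\varphi=(\lambda-1)/(\lambda+1)$. Each private point contributes $\varphi\alpha_j/2$. The points $i_j,i_j'$ and the points $i_{j-1},i'_{j-1}$ contribute, respectively,
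\[\alpha_j-\alpha_0+\frac{2\Delta_j-\theta}{\lambda+1}\qquad\text{and}\qquad\alpha_j-2\alpha_{j-1}+\alpha_0-\frac{2\Delta_{j-1}-\theta}{\lambda+1}.\]
After collecting terms and dividing by $\varphi$, the required equations become
\[g_1\alpha_1-\alpha_2=\zeta,\qquad g_j\alpha_j=\alpha_{j-1}+\alpha_{j+1}\ \ (1<j<s),\qquad g_s\alpha_s-\alpha_{s-1}=\lambda\zeta.\]
This is \eqref{eq:chain}, and the claim follows.

Consequently the flips add $\theta-\Delta_j$ to the value at $i_j$ and $\Delta_j$ to the value at $i_j'$. After the exchange both values have been multiplied by $\lambda$, and so have the private values. The last flip yields
\[\alpha_s+\sum_{j<s}\Big(\frac{\alpha_{s+1}}2-\Delta_j-\alpha_0+\frac{\zeta+\Delta_j}{\lambda+1}\Big)=b+\kappa\theta.\]
Thus $g$ adds $(\theta,\kappa\theta)$ to $(a,b)$. By \eqref{eq:X} it adds $\pm\eta_j$ on $J_j^\pm$. So it adds $\hat Y$ to the old coordinates.
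\end{proof}

All our runs begin with $J_j=J_j^+\cup F_j$ for $1\leq j\leq k$, where the $F_j$ are disjoint sets of blank points. If $|J_j|=2c_j$, then $a_0=\kappa b_0$, $a_1=b_0$ and
\begin{equation}\label{eq:first}
a_{j+1}=a_{j-1}+c_ja_j-b_j\qquad(1\leq j\leq k).
\end{equation}
Hence $a_1,\dots,a_{k+1}$ is a basis of $B$. Let $e_1,\dots,e_k$ be the standard basis of $\RR^k$. Given $u\in\RR^k$, define linear coordinates $(P,\omega)\colon B_\RR\to\RR\times\RR^k$ by
\begin{equation}\label{eq:coords}
a_j\mapsto(0,e_j)\quad(1\leq j\leq k),\qquad a_{k+1}\mapsto(1,u).
\end{equation}
Put $\delta=1/(40k)$.

\begin{lemma}\label{lem:steer}
Let $v_{k+1}=a_{k+1},v_{k+2},\dots,v_\ell\in B$ satisfy $\omega(v_t)\in[\delta,2\delta]^k$ for $t<\ell$ and $|\omega(v_\ell)|\leq1$. Put $\rho_t=P(v_{t+1})/P(v_t)$. Suppose that $\rho_{k+1}$ is large in terms of $k$, that $\rho_{t+1}\geq100\rho_t$, and that $|F_j|\geq\rho_{\ell-1}$. Then there are even sets $J_{k+1},\dots,J_{\ell-1}$ of blank points such that
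\begin{enumerate}
\item $a_t=v_t$ for $k<t\leq\ell$;
\item their union contains at most $\rho_{\ell-1}$ points of each $F_j$;
\item for $k<t<\ell$ at least $\rho_t/20$ points lie in $J_t$ and in no other $J_{t'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a blank point $i$ let $\epsilon_i(t)=\pm1$ according as it was flipped an even or an odd number of times in the first $t$ steps. Put $w_i(t)=(\epsilon_i(t-1)-\epsilon_i(t))/2$. Its value after step $t$ is $-\epsilon_i(t)\sum_{j\leq t}w_i(j)a_j$. The invariance of $a+b-\frac12\sum m_i$ gives, for $t>k$,
\begin{equation}\label{eq:digits}
a_{t+1}+a_t-a_{k+1}-a_k=\sum_{j=1}^tn_ja_j.
\end{equation}
Here $-n_j$ is the number of $i\in F_j$ with $\epsilon_i(t)=1$ if $j\leq k$, and $n_j=-\frac12\sum_{i\in J_j}\epsilon_i(t)w_i(j)$ if $j>k$. In particular $n_t=|J_t|/2=:c_t$.

We construct $J_t$ inductively, so that $c_t=\rho_t+O(1)$ and at most $c_t/5$ of its points were flipped before. Of the others we freeze $\lfloor c_t/10\rfloor$ for good, and call the rest \emph{adjustable}.

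Expand $v_{t+1}+a_t-a_{k+1}-a_k$ as $\sum n_ja_j$. Choose the integers $n_t,\dots,n_{k+1}$ in turn so as to minimize $|P|$ of the remainder. The last remainder has $P=0$ and determines $n_1,\dots,n_k$. Then $c_t:=n_t=\rho_t+O(1)$, and $|n_j|\leq c_j/2+O(1)$ for $k<j<t$. Apply $\omega$ to the expansion. Among the terms with $j>k$, the term $c_t\omega(a_t)$ dominates, so
\[\delta c_t/2\leq-n_j\leq3\delta c_t\qquad(j\leq k).\]

It remains to choose signs $\epsilon_i(t)$ producing these $n_j$. For $j\leq k$ give the sign $+1$ to exactly the first $-n_j$ points of $F_j$, in a fixed order. Then treat $j=k+1,\dots,t-1$ in turn. The signs of at most $0.3c_j$ points of $J_j$ are already decided, and at least $1.7c_j$ are adjustable. So the sum of $2c_j$ signs defining $-2n_j$ can be given the required even value. In this way at most
\[3k\delta c_t+\sum_{k<j<t}2c_j\leq c_t/5\]
points change sign. Complete them to a set $J_t$ of size $2c_t$ by unused blank points. Now \eqref{eq:digits} gives $a_{t+1}=v_{t+1}$.
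\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}
Let $Z$ be a self-adjoint endomorphism of a lattice $A$, and let $p_1\geq1$ be prime to $3$. We say that $(A,Z)$ has \emph{level $p_1$} if $D_A=D_1\oplus D_2$ orthogonally, where
\begin{itemize}
\item $Z$ acts as the identity on $D_1$;
\item $D_2$ is cyclic of order $p_1$, and $Z$ acts on it as $2-q-q^{-1}$ for some $q\in(\ZZ/p_1)^\times$.
\end{itemize}
Both theorems rest on the following criterion, which is proved in the last subsection.

\begin{proposition}\label{prop:criterion}
Given $r\geq1$ and $\gamma>0$ there are $\varepsilon>0$ and $T_0$ with the following property. Let $\lambda>1$ and $T=\lambda+2+\lambda^{-1}\geq T_0$. Suppose that there is a pair $(A,Z)$ of rank $r$ and level at most $T^\varepsilon$ such that
\begin{enumerate}
\item $\min A\geq T^\gamma$;
\item one eigenvalue of $Z$ is $T$, and the other $r-1$ lie in $[T^{-\varepsilon},4-T^{-\varepsilon}]$.
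\end{enumerate}
Then $\lambda\in\Lambda$.
\end{proposition}

Let $\lambda$ be a Salem number of degree $d=2m$. Put $K=\QQ(\lambda)$, $y_n=\lambda^n+\lambda^{-n}$ and $T=y_n+2$. The field $K_0=\QQ(y_1)$ is totally real. Let $\OO$ be its ring of integers and $\fd$ its different, and put $\fc=(y_n+1)$.

The number $\log\lambda$ is bounded below in terms of $d$, and the discriminant of $K$ is at most $\lambda^{O_d(1)}$ in absolute value. For a conjugate $z$ of $\lambda$ on the unit circle, the lower bound for linear forms in logarithms \cite{BW} gives
\begin{equation}\label{eq:baker}
|z^n-1|\geq\lambda^{-C(d)\log n}\qquad(n\geq2).
\end{equation}
Apply this to $6n$. It shows that the conjugates of $T$ other than $T$ itself, which lie in $(0,4)$, have distance at least $T^{-o(1)}$ from $0$, $1$ and $4$. Here $o(1)\to0$ as $n\to\infty$, uniformly in $\lambda$ of degree $d$. In particular $\Nm\fc\geq T^{1/2}$ for large $n$.

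\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We use Linnik's theorem for number fields in the form of \cite[Thm.~1.1]{TZ}. In an abelian extension of $K_0$, every element of the Galois group is the Frobenius of an unramified prime of degree one whose norm is polynomially bounded in the discriminant of $K_0$ and the largest norm of the conductor of a character. The polynomial depends only on $m$.

Since $\lambda$ is ramified, $K$ is linearly disjoint over $K_0$ from the narrow Hilbert class field. Apply the theorem to the compositum of these two fields and the $3^d$-th roots of unity, in which all primes over $3$ ramify. We obtain a prime $\fp$ in the narrow class of $\fd\fc^{-1}$ which splits in $K$ and has prime norm $p_1\neq3$, with $p_1\leq\lambda^{O_d(1)}=T^{o(1)}$. So $\tau\fd=\fc\fp$ for a totally positive $\tau$. Equip $K_0$ with the form $\Tr(\tau vv')$, and let $Z$ be multiplication by $y_n+2$.

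If $\fp\nmid\fc$, take $A=\OO$. Then $D_A\cong\OO/\fc\oplus\OO/\fp$ orthogonally. The level is $p_1$, with $q\equiv-\lambda^n$ modulo a prime of $K$ over $\fp$. If $\fp\mid\fc$, take $A=\fp^{-1}$. Then $A^\vee=\fc^{-1}$ and the level is $1$. In both cases a nonzero $v\in A$ has $\tau v^2\in\fc(\fp\fd)^{-1}$, so
\[\Tr(\tau v^2)\geq\Nm(\tau v^2)^{1/m}\geq T^{1/(4m)}\]
once $n$ is large in terms of $d$. Proposition \ref{prop:criterion} applies to $\lambda^n$.
\end{proof}

If $\lambda$ is not ramified, split primes reach only half of the narrow classes. We reach the other half by gluing with a cyclotomic lattice, which must be chosen so that no short vectors arise.

\begin{lemma}\label{lem:cyclo}
Let $L$ be an odd prime and $E=\QQ(2\cos(2\pi/L))$. Let $D$ be an $\OO_E$-module of odd order with at most $m$ generators. Suppose that it carries a nondegenerate symmetric $\QQ/\ZZ$-valued form for which $\OO_E$ is self-adjoint, and that its order ideal has a totally positive generator $\Delta$. Let $\Sigma\subset D$ and $R\geq1$. Then there is a lattice $C$ of rank $(2m+14)[E:\QQ]$, with a self-adjoint $\OO_E$-action and an equivariant isometry $D_C\cong D$, such that
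\[\#\{c\in C^\vee\mid 0<\langle c,c\rangle\leq R,\ c+C\in\Sigma\}\ll_{L,m}R^{\rk C/2}\,|\Sigma|\,|D|^{-1/2}.\]
\end{lemma}
\begin{proof}
Put $n=2m+14$. We construct an $\OO_E$-lattice of rank $n$ with an $E$-valued form $\Phi$, and use its trace form. Let $\fl$ be a prime of $E$ and $\vartheta$ a local generator of the inverse different.

If $\fl$ is odd, then $D_\fl$ is an orthogonal sum of at most $m$ cyclic modules. So it is the discriminant form of a diagonal lattice $C_\fl$, at least $n-m$ of whose entries are unit multiples of $\vartheta$. Adjusting one of these, we make the determinant $\Delta$ up to squares. If $\fl\mid2$, take $\vartheta=1$ and let $C_\fl$ be diagonal and unimodular of determinant $\Delta$. Both Hasse invariants are possible here, because the dyadic Hilbert symbol is nontrivial on units. So we can satisfy the product formula. By \cite[72:1, 81:14]{OM} there is a totally positive definite lattice $C$ with these localizations. Each $C_\fl$ splits off four hyperbolic planes scaled by $\vartheta$ \cite[\S\S92--93]{OM}.

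Every lattice $gC$, with $g$ in the finite adelic special orthogonal group, inherits an isometry $D_{gC}\cong D$. Fix a coset $c_0+C\subset C^\vee$ and a totally positive $a\in E$. By Siegel's formula \cite{We}, the average over $g$ of the number of $c\in g(c_0+C)$ with $\Phi(c,c)=a$ is
\[\mathrm{const}(E,n)\cdot\Nm(a)^{n/2-1}\,|D|^{-1/2}\prod_\fl\delta_\fl(a).\]
Here $\delta_\fl$ is the density of $\Phi(c,c)$ for $c$ uniformly distributed in $c_0+C_\fl$, and $\OO_{E,\fl}$ has volume one. The distribution of $x_1x_1'+\dots+x_4x_4'$ has Fourier coefficient $\Nm\fl^{-4j}$ at a character of conductor $\fl^j$. Hence the hyperbolic summand gives
\[\delta_\fl\leq|2\vartheta|_\fl^{-1}(1-\Nm\fl^{-3})^{-1},\]
and the product is bounded. For a given coset, the values $a$ lie in one class modulo the inverse different. So only $O(R^{[E:\QQ]})$ of them have trace at most $R$. Sum over $a$ and $\Sigma$, and choose $g$ for which the count is at most the average.
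\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\lambda$ is not ramified. Constants may now depend on $\lambda$. Let $\chi$ be the quadratic character of the narrow class group of $K_0$ attached to $K$. Let $e^{\pm i\theta_j}$, $1\leq j<m$, be the non-real conjugates of $\lambda$. On a principal ideal, $\chi$ is the product of the signs of a generator at the corresponding $m-1$ real places.

For an odd prime $L$, the minimal polynomial $\Psi_L$ of $\eta=2\cos(2\pi/L)$ satisfies $\Psi_L(2\cos\theta)=\sin(L\theta/2)/\sin(\theta/2)$. The numbers $\pi,\theta_1,\dots,\theta_{m-1}$ are linearly independent over $\QQ$ \cite{Sm}. By Vinogradov's theorem \cite{Vi}, the vectors $(L\theta_j/4\pi)_j$ are equidistributed modulo one as $L$ runs over the primes. So infinitely many primes $L>2^d$ have $\chi((\Psi_L(y_1)))=-1$.

Fix such an $L$. We show that $\lambda^n\in\Lambda$ for all large $n$ prime to $L$. Doing this for two primes $L$ suffices: every large integer has a large divisor prime to one of them, and $\Lambda$ is closed under powers.

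Choose a prime $\fq\mid\Psi_L(y_1)$ with $\chi(\fq)=-1$. It divides $\Psi_L(y_n)$. Let $\fb$ be the one of the ideals $(\Psi_L(y_n))$ and $(\Psi_L(y_n))\fq^{-1}$ for which $\chi(\fd\fc\fb)=1$. It is odd because $L>2^d$. It is prime to $\fc$ because $\Psi_L(-1)=\pm1$. By \eqref{eq:baker}, $\Nm\fb\geq T^{1/2}$.

The ideal $\fb\fc$ has $O(\log T)$ prime factors. So Chebotarev's theorem gives a prime $\fp\nmid6\fb\fc$ of degree one and norm at most $(\log T)^2$ in the narrow class of $\fd(\fb\fc)^{-1}$. It splits in $K$. Write $\tau\fd=\fb\fc\fp$ with $\tau$ totally positive, and let $S=\OO$ with the form $\Tr(\tau vv')$. Then
\[D_S\cong\OO/\fb\oplus\OO/\fc\oplus\OO/\fp\]
orthogonally. The first summand is a module over $\OO_E=\ZZ[\eta]$, with $\eta$ acting as $y_n$.

The extension $\QQ(e^{2\pi i/L})/E$ is ramified at $L$. So each narrow class of $E$ contains a prime $\fp'$ of degree one which splits in it, and whose norm is at most $(\log T)^2$ and prime to $6\Nm(\fb\fp)$. Choose the class so that
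\[D=(\OO/\fb)(-1)\oplus\OO_E/\fp'\]
satisfies the hypotheses of Lemma \ref{lem:cyclo}, with any nondegenerate form on the second summand. For $C$ as in that lemma, glue $S$ and $C$ along $\OO/\fb$. We get a lattice $A\subset\fb^{-1}\oplus C^\vee$ with
\[D_A\cong\OO/\fc\oplus\OO/\fp\oplus\OO_E/\fp'.\]
With $Z=(y_n+2)\oplus(\eta+2)$ it has level $\Nm\fp\,\Nm\fp'=T^{o(1)}$, and it satisfies condition (2) of Proposition \ref{prop:criterion}.

It remains to choose $C$. Let $R=T^\gamma$ with $\gamma$ small. Let $\Sigma\subset D$ be the set of classes of the $v\in\fb^{-1}$ with $\Tr(\tau v^2)\leq R$. Nonzero vectors of $\fb^{-1}$ have $\Tr(\tau v^2)\gg(\Nm\fc/\Nm\fb)^{1/m}$, so packing gives
\[|\Sigma|\ll1+R^{m/2}(\Nm\fb/\Nm\fc)^{1/2}.\]
The bound of Lemma \ref{lem:cyclo} is therefore $O(R^{O(1)}T^{-1/4})$, which is less than one. So for a suitable $C$, every vector of $A$ of square at most $R$ has $C^\vee$-component zero, and thus lies in $S$. Since $\min S\gg T^{1/m}$, we get $\min A\geq T^\gamma$. Proposition \ref{prop:criterion} applies.
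\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}
We embed $A$ in a lattice $B$ as in Section \ref{sec:runs}, extend $Z$ by the identity, and find a symmetric run with tensor $Z-\nu b_0^2$.

Put $k=6r+6$, $h=6k+12$ and $H=\lfloor T^{10\varepsilon}\rfloor$. We first fix $\varepsilon$ small and then let $T$ be large. Implied constants may depend on $\varepsilon$, but exponents in $H^{O(1)}$ depend only on $r$. A quantity is \emph{negligible} if it is $O(H^{-\beta})$, where $\beta\to\infty$ as $\varepsilon\to0$. It is \emph{huge} if its inverse is negligible. Thus $T$ and $\min A$ are huge. Lemma \ref{lem:squares} turns a huge minimum and a negligible error into a negligible approximation.

Fix $u^*\in(1.4\delta,1.6\delta)^k$ such that $1,u^*_1,\dots,u_k^*$ is a basis of a real number field. By Liouville's inequality,
\begin{equation}\label{eq:liouville}
\operatorname{dist}(n\cdot u^*,\ZZ)\gg|n|^{-k}\qquad(0\neq n\in\ZZ^k).
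\end{equation}
Also fix $u_1,\dots,u_h\in(\delta,2\delta)^k$ such that $u_2,\dots,u_{k+1}$ is a basis of $\RR^k$.

\smallskip
\emph{Step 1: the lattice $B$ and the first $k$ steps.}
Choose $x\in A$ such that $x/p_1$ generates $D_2$. The integer $t_0=\langle x,x\rangle/p_1$ is prime to $p_1$. By Linnik's theorem \cite{HB} there is a prime $p_2\ll p_1^6$ with $p_2\equiv t_0\bmod p_1$ and $p_2\equiv1\bmod3$. Put $p=p_1p_2\leq H$. Lift $q$ to a residue modulo $p$ with $q^2-q+1\equiv0\bmod p_2$. Then $z=2-q-q'$ is congruent to $1$ modulo $p_2$, and $Z$ acts on $D_2$ as $z$. Note that $\kappa,\nu=O(H)$. Let half of $Q_1,\dots,Q_k$ equal $H^5$ and half equal $H^5+1$.

Let $Z_2,\dots,Z_r$ be the eigenvalues of $Z$ other than $T$, and put $Z_j=1$ for the remaining $j\in\{1,\dots,k\}$. We choose $c_j$, some pairs, and a number $\mu_j$.
\begin{itemize}
\item If $Z_j\leq3/2$, put $c_j=Q_j$ and $\mu_j=Z_jQ_j$. Pair the points of $J_j^+$ with blank points that will never be flipped.
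\item If $Z_j>3/2$, let $c_j$ be the integer nearest to $3Q_j/(Z_j-1)$, and put $\mu_j=c_j-Q_j$. Pair the points of $J_j^-$ with points of $F_j$ that will not be flipped again.
\end{itemize}
These pairs contribute $Q_j(a_j\mp b_j/Q_j)^2$ to the tensor, with the upper sign in the first case. In both cases $c_j\asymp H^5$, $H^4/4\leq\mu_j\ll H^5$, and
\begin{equation}\label{eq:mu}
\big(Z_jc_j^2-(Q_j\mp c_j)^2\big)/Q_j=\mu_j+O(1).
\end{equation}
Moreover at least $\mu_j/2+H^4/4$ points of $F_j$ are still unpaired.

\smallskip
\emph{Step 2: the embedding.}
Let $\bar b_j=b_j/|b_j|$, and let $\xi^*$ be the unit vector along $a_{k+1}-\sum u^*_ja_j$. By \eqref{eq:first}, the coefficient of $b_j$ in the latter vector has size $\asymp H^{5(k-j)}$. Hence
\[|\langle\xi^*,\bar b_1\rangle|\gg H^{-3},\qquad\langle\xi^*,\bar b_j\rangle=O(H^{-7})\quad(j\geq2).\]
Let $\phi=\sum\phi_jb_j\colon A_\RR\to B_\RR$ be the isometric embedding which sends an orthonormal eigenbasis for $T,Z_2,\dots,Z_r$ to the Gram--Schmidt orthonormalization of $\xi^*,\bar b_2,\dots,\bar b_r$. The vector $\bar b_0$ has distance $\gg H^{-3}$ from its image. So if $G$ is the form of $A$, then $G-p\phi_0^2\gg H^{-6}G$.

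By (L1) there is $f_0\in A^\vee$, negligibly far from $\phi_0$, with $f_0(x)\equiv1\bmod p_1$. As $p_2\equiv t_0\bmod p_1$, the form $G-pf_0^2$ is integral on $A'=A+\ZZ x/p_1$. Its minimum on $A'$ is huge. Lemma \ref{lem:squares} writes it as $\sum_{j\geq1}Q_jf_j^2$, with $f_j$ integral on $A'$ and negligibly far from $\phi_j$. We embed $A$ in $B$ by $\sum_{j\geq0} f_jb_j$. Then $x\equiv b_0\bmod p_1B$. Extend $Z$ by the identity on $A^\perp$.

Let $v,v'\in B^\vee$. The orthogonal projection of $v$ lies in $A^\vee$, and its class has $D_2$-component $t_0^{-1}\langle v,b_0\rangle\,x/p_1$, the inverse being taken modulo $p_1$. So modulo $\ZZ$,
\[\langle(Z-1)v,v'\rangle\equiv\frac{(z-1)t_0^{-1}}{p_1}\langle v,b_0\rangle\langle v',b_0\rangle\equiv\frac{z-1}p\langle v,b_0\rangle\langle v',b_0\rangle.\]
The identity operator is $b_0^2/p+\sum b_j^2/Q_j$, and $\nu\equiv z/p\bmod\ZZ$. Therefore
\[R:=Z-\nu b_0^2-\sum_jQ_j(a_j\mp b_j/Q_j)^2\ \in\ S^2B.\]
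This is the tensor which the remaining pairs must produce.

\smallskip
\emph{Step 3: coordinates.}
The unit eigenvector $\xi$ of $Z$ for $T$ is negligibly far from $\xi^*$. So it is proportional to $a_{k+1}-\sum u^{(j)}a_j$ for a vector $u=(u^{(j)})$ with $u-u^*$ negligible. We use the coordinates \eqref{eq:coords} for this $u$. Then $\omega(\xi)=0$, and $T_1=TP(\xi)^2$ equals $TH^{O(1)}$. Define a norm by
\[\|v\|^2=P(v)^2/T_1+|\omega(v)|^2.\]
The linear forms integral on $B$ are $(n_0-n\cdot u)P+n\cdot\omega$ with $(n_0,n)\in\ZZ^{k+1}$. By \eqref{eq:liouville} the nonzero ones have huge dual norm: either $|n|$ is huge, or $\sqrt{T_1}\,|n_0-n\cdot u|$ is. Hence every vector of $B_\RR$ is negligibly far from $B$ in the norm $\|\cdot\|$.

By \eqref{eq:first}, $\omega(b_0)=e_1$ and $\omega(b_j)=c_je_j+O(H)$ for $j\geq1$. Also
\[Z=1+(T-1)\xi^2+\sum_{j=2}^r(Z_j-1)\big(\bar b_j+O(H^{-7})\big)^2.\]
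With \eqref{eq:mu}, the matrix of $R$ in the coordinates $(P,\omega)$ is
\begin{equation}\label{eq:R}
\begin{pmatrix}T_1+O(H^{O(1)})&O(H^{O(1)})\\O(H^{O(1)})&\diag(\mu_j)+O(H)\end{pmatrix}.
\end{equation}

Put $C_0=\lceil10/\delta\rceil^k$ and $\ell=k+1+\lfloor1/(65\varepsilon)\rfloor$. Choose real numbers $P_t$ with
\[P_{k+1}=1,\qquad P_\ell=\sqrt{T_1}/H^5,\]
such that each ratio $P_{t+1}/P_t$ is $10^4C_0^2$ times the preceding one. All these ratios are $H^{3.25+O(\varepsilon)}$.

\smallskip
\emph{Step 4: $R$ as a sum of squares.}
Let half of $W_1,\dots,W_h$ equal $H^2$ and half equal $H^2+1$. The matrix $U=\sum W_iu_i^2$ has all its entries and eigenvalues positive and $\asymp H^2$. Put $l_j=\lfloor\mu_j/4-H^3\rfloor>0$. Subtract $4\diag(l_j)+U$ from the lower right block of \eqref{eq:R}. The result has diagonal entries $4H^3+O(H^2)$, and its other entries are negative and of size $\asymp H^2$. Up to $O(1)$ it thus equals
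\[\sum_{i<j}n_{ij}(e_i-e_j)^2+\sum_jn_{jj}e_j^2\]
with nonnegative integers $n_{ij}=O(H^3)$. Put $l_0=H^{10}-\sum_{j\geq1}l_j$ and $\bar a=2H^{-10}\sum_{j\geq1} l_ja_j$. We claim that
\begin{equation}\label{eq:sum}
R=\sum_{i<j}n_{ij}(a_i-a_j)^2+\sum_jn_{jj}a_j^2+l_0v_\ell^2+\sum_{j\geq1}l_j(v_\ell-2a_j)^2+\sum_{i=1}^hW_iv_{\ell-i}^2
\end{equation}
for some $v_{\ell-h},\dots,v_\ell\in B$ with
\[P(v_t)=(1+o(1))P_t,\qquad\omega(v_\ell)=o(1),\qquad\omega(v_{\ell-i})=u_i+o(1).\]

Completing the square turns \eqref{eq:sum} into $M=H^{10}(v_\ell-\bar a)^2+\sum W_iv_{\ell-i}^2$, where
\[M=R-\sum_{i<j}n_{ij}(a_i-a_j)^2-\sum_j(n_{jj}+4l_j)a_j^2+H^{10}\bar a^2.\]
The matrix of $M$ has the shape \eqref{eq:R}, with lower right block $U+O(1)$. Let $r_0$ and $r_i$ be the real vectors with coordinates $(P_\ell,0)$ and $(P_{\ell-i},u_i)$. In the rescaled coordinates $(P/\sqrt{T_1},\omega/H)$, both $M$ and $H^{10}r_0^2+\sum W_ir_i^2$ equal $\diag(1,U/H^2)+O(H^{-2})$. Comparing their Cholesky factors gives a linear map $g$ with
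\[M=H^{10}(gr_0)^2+\sum W_i(gr_i)^2.\]
In the rescaled coordinates $g$ is lower triangular and equal to $1+O(H^{-2})$. So it multiplies $P$ by $1+o(1)$, and it changes each $\omega(r_i)$ by $o(1)$.

By Step 3, choose $v_\ell\in B$ negligibly far from $\bar a+gr_0$ in the norm $\|\cdot\|$. Then $M'=M-H^{10}(v_\ell-\bar a)^2$ lies in $S^2B$, since it is $R$ minus the first four terms of \eqref{eq:sum}. It differs negligibly from $\sum W_i(gr_i)^2$. By the choice of the $u_i$ and $P_t$, this last form is within a factor $H^{O(1)}$ of the square of the dual norm of $\|\cdot\|$. So $M'$ is an integral form on $B^\vee$ with huge minimum. Lemma \ref{lem:squares}, in rank $k+1$, gives $M'=\sum W_iv_{\ell-i}^2$ with $v_{\ell-i}\in B$ and $\|v_{\ell-i}-gr_i\|$ negligible. Since $P_{\ell-i}\geq\sqrt{T_1}\,H^{-5-4h}$, the claim follows.

\smallskip
\emph{Step 5: the run.}
Put $v_{k+1}=a_{k+1}$, and let $k+1<t<\ell-h$. By Dirichlet's theorem there is $1\leq j\leq C_0$ such that $j\lceil P_t\rceil u$ is within $\delta/10$ of $\ZZ^k$ in each coordinate. This gives a vector of $B$ with $P=j\lceil P_t\rceil$ and $|\omega|_\infty\leq\delta/10$. Adding $a_{k+1}$, we get $v_t\in B$ with
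\[P_t\leq P(v_t)\leq2C_0P_t,\qquad\omega(v_t)\in[\delta,2\delta]^k.\]
The sequence $v_{k+1},\dots,v_\ell$ satisfies the hypotheses of Lemma \ref{lem:steer}, with $H^3\leq\rho_t\leq H^{7/2}$. So we can continue the run with $a_t=v_t$. This uses at most $H^{7/2}$ points of each $F_j$, which we take among the unpaired ones. It leaves at least $W_i$ points with value $v_{\ell-i}$. The untouched points of $F_j$ have value $a_j$.

Let $J_\ell$ consist of $l_j$ untouched unpaired points of each $F_j$, and of $l_0$ or $l_0+1$ unused blank points, according to parity. After the last step these have values $v_\ell-a_j$ and $v_\ell$. Now form pairs with values
\[(a_i,a_j),\qquad(a_j,0),\qquad(v_\ell,0),\qquad(v_\ell-a_j,\,a_j),\qquad(v_{\ell-i},0),\]
taking $n_{ij}$, $n_{jj}$, $l_0$, $l_j$ and $W_i$ of them respectively. Altogether we have used $2l_j+O(H^{7/2})$ of the unpaired points of $F_j$, which Step 1 allows.

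By \eqref{eq:sum} the tensor of the run is $Z-\nu b_0^2$. All points of a block lie in the same sets $J_t$. Either none of them is paired, or all are, and then their partners lie in the same sets $J_t$ as one another. Hence the run is symmetric, and Lemma \ref{lem:run} gives $\lambda\in\Lambda$. \qed

\begin{thebibliography}{99}
\bibitem{BW} A. Baker and G. Wüstholz, \emph{Logarithmic forms and group varieties}, J. reine angew. Math. 442 (1993).
\bibitem{BF} E. Bayer-Fluckiger, \emph{Isometries of lattices and Hasse principles}, J. Eur. Math. Soc. 26 (2024).
\bibitem{BMS} E. Bayer-Fluckiger, S. Muller and M. Schütt, \emph{Dynamical degrees of automorphisms of non-projective hyperkähler manifolds}, arXiv:2610.14243.
\bibitem{BT} E. Bayer-Fluckiger and L. Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).
\bibitem{BC} J. Blanc and S. Cantat, \emph{Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. 29 (2016).
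\bibitem{Br} S. Brandhorst, \emph{On the stable dynamical spectrum of complex surfaces}, Math. Ann. 377 (2020).
\bibitem{Ca} S. Cantat, \emph{Dynamique des automorphismes des surfaces projectives complexes}, C. R. Acad. Sci. Paris 328 (1999).
\bibitem{EG} D. Estes and R. Guralnick, \emph{Minimal polynomials of integral symmetric matrices}, Linear Algebra Appl. 192 (1993).
\bibitem{GM} B. Gross and C. McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra 257 (2002).
\bibitem{HB} D. R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression}, Proc. London Math. Soc. 64 (1992).
\bibitem{HKK} J. Hsia, Y. Kitaoka and M. Kneser, \emph{Representations of positive definite quadratic forms}, J. reine angew. Math. 301 (1978).
\bibitem{Mc} C. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IHÉS 105 (2007).
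\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Pa} J. Pankau, \emph{Salem number stretch factors and totally real fields arising from Thurston's construction}, Geom. Topol. 24 (2020).
\bibitem{Sm} C. Smyth, \emph{Seventy years of Salem numbers}, Bull. London Math. Soc. 47 (2015).
\bibitem{TZ} J. Thorner and A. Zaman, \emph{An explicit bound for the least prime ideal in the Chebotarev density theorem}, Algebra Number Theory 11 (2017).
\bibitem{Ue} T. Uehara, \emph{Rational surface automorphisms with positive entropy}, Ann. Inst. Fourier 66 (2016).
\bibitem{Vi} I. M. Vinogradov, \emph{The method of trigonometrical sums in the theory of numbers}, Interscience, 1954.
\bibitem{We} A. Weil, \emph{Sur la formule de Siegel dans la théorie des groupes classiques}, Acta Math. 113 (1965).
\end{thebibliography}

\end{document}
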